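\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}

\title{\bf On the Minimum Number of Monochromatic Generalized Schur Tuples in Any Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Thanatipanonda and Wong (2017) found the minimum number of monochromatic triples $(x,y,x+ay)$ over the 2-colorings of $[1,n]$. For every number $r$ of colors, we solve the same problem for all but finitely many $a$. More generally, for all $r$ and $k$, we solve it for all but finitely many equations $x_1+a_2x_2+\dots+a_kx_k=z$ with $a_2,\dots,a_k\ge2$. The minimum is attained asymptotically by a coloring with $2^r-1$ intervals. The same method gives exact Rado numbers in any number of colors. In particular, Zn\'am's lower bound (1966) for the generalized Schur numbers is exact once the number of summands is large in terms of $r$.
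\end{abstract}

\section{Introduction}

Schur \cite{schur} proved that every $r$-coloring of a long enough interval $[1,n]$ contains a monochromatic solution of $x+y=z$. By Rado's theorem \cite{rado}, the same is true of
\begin{equation}\label{eq}
x_1+a_2x_2+\dots+a_kx_k=z,\qquad 1=a_1\le a_2\le\dots\le a_k .
\end{equation}
The least $n$ for which this happens is the $r$-color \emph{Rado number} of the equation. Frankl, Graham and R\"odl \cite{fgr} showed that, for large $n$, a positive proportion of all solutions must be monochromatic. The two basic quantitative problems are to find the Rado number and to find the least possible proportion.

Graham asked the second question for $x+y=z$ and two colors (see \cite{grr}). It was answered by Robertson and Zeilberger \cite{rz} and by Schoen \cite{schoen}, and again by Datskovsky \cite{dat}. For $x+ay=z$ with $a\ge2$, Thanatipanonda and Wong \cite{tw} proved that the two-color minimum is $n^2/(2a(a^2+2a+3))+\cO(n)$, as conjectured in \cite{bcg,aek}. For more colors there are good colorings for Schur's equation \cite{aek,dvww} and general lower bounds, most recently by Sanders \cite{sanders}. As far as we know, the minimum had not been determined for any equation \eqref{eq} with $r\ge3$ or with $k\ge3$.

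The first question has a similar history. Put $\sigma=a_1+\dots+a_k$ and
\[
\rho_0=1,\qquad \rho_j=(\sigma+1)\rho_{j-1}-1,\qquad\text{so that}\qquad \rho_j=\frac{(\sigma-1)(\sigma+1)^j+1}{\sigma}.
\]
A coloring of Zn\'am \cite{znam} shows that the Rado number is at least $\rho_r$. Equality is known for two colors \cite{bb,gs} and for three colors \cite{bmrs,cdw,ks}. It fails for $x+y=z$ in four colors, where the Rado number is $45$ and $\rho_4=41$ \cite{gb}.

We answer both questions for every number of colors, provided that $\sigma$ is large. Theorem~\ref{thm:rado} says that the Rado number is exactly $\rho_r$ when $\sigma\ge\sigma_0(r)$. Theorem~\ref{thm:main} gives the minimum number of monochromatic solutions when $\sigma\ge\sigma_0(r,k)$. For $x+ay=z$ this minimum is
\[
\frac{n^2}{2a\left(\rho_{r-1}^2+2\rho_{r-2}^2+4\rho_{r-3}^2+\dots+2^{r-1}\rho_0^2\right)}+\cO(n).
\]
For $r=2$ this is the formula of \cite{tw}, and for $r=3$ the denominator is $2a(a^4+6a^3+13a^2+10a+7)$.

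There are two limitations. Our thresholds for $\sigma$ are very large, so small equations, such as the equation $x+y+w=z$ considered in \cite{tw}, remain open. Also, when $r\ge4$ and $a_2=1$, we prove our formula only as a lower bound, which is sharp up to a factor tending to $1$ as $\sigma\to\infty$.

The proofs are combinatorial. Ramsey's theorem first forces each color to dominate its own range of scales. We then bound the length of an interval that uses only the first $i$ colors, by matching its two ends at a distance forbidden to color $i$. Section~2 does this for colorings with no monochromatic solution, and Sections~3--5 treat the counting problem.

\section{The Rado Number of $x+ay=z$}

Throughout the paper, $r,k\ge2$ are fixed and $m=k-1$. Solutions are ordered tuples, intervals consist of integers, $C_j$ is the set of integers of color $j$, and $y_+=\max(y,0)$. The notation $o(\cdot)$ refers to $\sigma\to\infty$ and is uniform in everything else. Positive constants $c,K,K_1,\dots$ and those in $O(\cdot)$ depend only on $r$ and $k$, unless a subscript $\eta$ indicates a further dependence. Constants in $\cO(\cdot)$ may also depend on the equation.

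Our first lemma holds for any equation \eqref{eq}. It uses the classical device of coloring a pair by the color of its difference.

\begin{lemma}\label{lem:sparse}
Let $[1,n]$ be $r$-colored and let $\sqrt\sigma\le N\le n/\sigma$. Suppose that each color in a set $F$ has $o(N)$ elements in $[1,N]$. Then there is a color $j\notin F$ such that, for $\sigma N\le t\le n$, either $|C_j\cap[1,t]|=o(t)$ or there are at least $tN^m/\log\sigma$ solutions of color $j$.
\end{lemma}

\begin{proof}
Let $L\to\infty$ slowly, and let $R$ be the $r$-color Ramsey number of the complete graph on $L$ vertices. With probability at least $1/2$, no difference in a random $R$-subset of $[1,N]$ has a color in $F$. Hence, for some $j\notin F$, a proportion at least $\theta=1/(2rR^L)$ of the $L$-subsets have all their differences in $C_j$.

Choose such subsets $\{v_l^1<\dots<v_l^L\}$ independently and uniformly for $2\le l\le k$, and put $p_h=\sum_l a_lv_l^h\le t$. Suppose that $S=C_j\cap[1,t]$ has at least $3t/L$ elements. The sets $S+p_h$ lie in $[1,2t]$, so
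\[
\sum_{h<h'}|(S+p_h)\cap(S+p_{h'})|\ge L|S|-2t\ge t .
\]
A common point $z+p_h=x_1+p_{h'}$ gives a solution of color $j$ with $x_l=v_l^{h'}-v_l^h$. For fixed $h,h'$, a given solution arises with probability at most $(L^2/\theta N)^m$. There are therefore at least $tL^{-2}(\theta N/L^2)^m$ solutions, which suffices if $L$ grows slowly enough.
\end{proof}

We will need inequalities that are exact for small values and nearly exact for large ones.

\begin{definition}
Fix a unit of length $U$; in this section $U=1$. A \emph{gauge} is a function
\[
\Psi(y)=y-\eps(y-H)_+,\qquad\text{where } 0<\eps=o(1)\text{ and }H/U\to\infty .
\]
For a family of pairs $(q,y)$, we write $q\succeq y$ if a single gauge satisfies $q\ge\Psi(y)$ throughout the family.
\end{definition}

Gauges are increasing, and any finite set of gauges has a common lower bound that is a gauge. If $q\ge(1-o(1))y$ in a range where $y/U\to\infty$, then $q\succeq y$ in that range.

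In the next two statements the equation is $x+ay=z$, so $\sigma=a+1$. We assume that $[1,\rho_r]$ has been $r$-colored with no monochromatic solution. Note that $\sigma^j\le\rho_j=(1+o(1))\sigma^j$.

\begin{lemma}\label{lem:order}
The colors can be numbered so that $\min C_j\ge(1-o(1))\rho_{j-1}$ for $2\le j\le r$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sparse} for $j=1,\dots,r-1$ in turn, with $N=\sigma^{j-1/2}$ and $F=\{1,\dots,j-1\}$. This numbers the colors so that color $j<r$ has density $o(1)$ in $[1,t]$ whenever $t\ge\sigma^{j+1/2}$.

Now use downward induction on $j$. The colors below $j$ have density $o(1)$ in $[1,\rho_j]$, and by induction so do the colors above $j$. Hence every positive integer up to $(1-o(1))\rho_j$ is a difference of two elements of $C_j$. Since $a\min C_j$ is not such a difference, the lemma follows.
\end{proof}

By a \emph{progression} we mean an arithmetic progression of difference $a$ in $[1,\rho_r]$. Let $q_i(I)$ be the number of terms of a progression $I$ with color greater than $i$. Put $\ell_i=(\rho_i-1)/a$, so that $\ell_0=0$ and $\ell_i=2\ell_{i-1}+\rho_{i-1}$.

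\begin{proposition}\label{prop:prog}
For $1\le i\le r$ and all progressions $I$, we have $q_i(I)\succeq|I|-\ell_i$.
\end{proposition}

\begin{proof}
Identify the terms of $I$ with their positions $1,\dots,|I|$. Two terms of color $i$ cannot be at a distance belonging to $C_i$. By Lemma~\ref{lem:order}, $[1,a/2]\subseteq C_1$. So $I$ has at most $\lceil2|I|/a\rceil$ terms of color 1, which proves the case $i=1$.

Let $i\ge2$, assume the statement for $i-1$ with the gauge $\Psi(y)=y-\eps(y-H)_+$, and write $e=\rho_{i-1}$. For $t\ge e$, the interval $[1,t]$ splits into $a$ progressions, each with at least $\ell_{i-1}$ terms. It therefore has at least $(1-\eps)(t-e+1)$ elements of color at least $i$. If $t\le\rho_i/2$, they all have color $i$, by Lemma~\ref{lem:order}. Thus $s=\min C_i$ equals $e-p$ with $0\le p=o(e)$, and
\begin{equation}\label{holes}
|[s,t]\setminus C_i|\le p+\eps(t-e+1)\qquad(e\le t\le\rho_i/2).
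\end{equation}
Put $y=|I|-\ell_i$ and $q=q_i(I)$. We may assume that $q<y$.

\medskip\noindent\textbf{Case 1:} $y\ge e/10$. Consider $P\le\rho_i/2$ consecutive terms. Measuring distances from the first one of color $i$ and using \eqref{holes}, we see that at most $e+\eps P$ of them have color $i$. So $I$ has at most $e+o(|I|)$ terms of color $i$. By induction it has at most $\ell_{i-1}+\eps|I|$ terms of smaller colors. As $|I|=O(y)$, we get $q\ge(1-o(1))y$.

\medskip\noindent\textbf{Case 2:} $y<e/10$. Put $\alpha=\ell_{i-1}$, $\alpha'=|I|-\ell_{i-1}$ and $\Delta=y+p$, so that $\alpha'-\alpha=e+y=s+\Delta$. Let $h\ge0$ be least such that all terms of color $i$ lie in $(\alpha-h,\alpha'+h]$.

We claim that $h\le2\Delta$. If $h>0$, we may assume by symmetry that the term $\alpha-h+1$ has color $i$. By induction, at least $(1-\eps)h-q$ terms after $\alpha'-h$ have color $i$. Their distances from $\alpha-h+1$ lie in $[e,e+y+2h-1]\setminus C_i$. So \eqref{holes} gives $(1-\eps)h-y\le p+\eps(y+2h)$, and the claim follows.

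The two windows
\[
(\alpha-h,\ \alpha+\Delta+h]\qquad\text{and}\qquad(\alpha'-\Delta-h,\ \alpha'+h]
\]
are disjoint, and the second is the translate of the first by $s\in C_i$. Together they therefore contain at most $\Delta+2h$ terms of color $i$. On the other hand, apply the induction hypothesis to the terms up to $\alpha+\Delta+h$ and to the terms after $\alpha'-\Delta-h$. It shows that the windows contain at least $2\Psi(\Delta+h)-q$ terms of color $i$. Hence
\[
q\ge\Delta-2\eps(3\Delta-H)_+\ge y-6\eps(y-H/3)_+ .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rado}
For every $r$ there is $\sigma_0(r)$ such that every equation \eqref{eq} with $\sigma\ge\sigma_0(r)$, in any number of variables, has $r$-color Rado number $\rho_r$. In particular, for $k\ge\sigma_0(r)$, the $r$-color Rado number of $x_1+\dots+x_k=z$ is $\big((k-1)(k+1)^r+1\big)/k$.
\end{theorem}

\begin{proof}
For the lower bound we recall Zn\'am's coloring, which avoids $x_1+\dots+x_\sigma=z$ and hence \eqref{eq}. Given such a coloring of $[1,e-1]$, give $[e,\sigma e-1]$ a new color, and color each $x\in[\sigma e,(\sigma+1)e-2]$ like $x-(\sigma e-1)$. The new color has no solution. A solution in an old color with $z\ge\sigma e$ has exactly one summand in the last interval, so it translates to a solution in $[1,e-1]$. Starting from $e=1$, we obtain an $r$-coloring of $[1,\rho_r-1]$.

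For the upper bound, set $x_2=\dots=x_k$, as in \cite{myers}. It is then enough to treat $x+ay=z$ with $a=\sigma-1$. The progression $1,1+a,\dots,\rho_r$ has $\ell_r+1$ terms. If there were no monochromatic solution, Proposition~\ref{prop:prog} would give it a term of color greater than $r$, which is impossible.
\end{proof}

\section{The Minimum Number of Monochromatic Solutions}

We now turn to counting, for the general equation \eqref{eq}.

\begin{definition}
Let $\kappa$ be the number of $l\in[1,k]$ with $a_l=1$. Put
\[
V=\frac1{k!\,a_2\cdots a_k},\qquad \omega_j=\rho_{r-j},\qquad
Z=\sum_{j=1}^r\left(1+(2^{j-1}-1)\kappa^{-1/m}\right)\omega_j^{k/m}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
For all $r,k\ge2$ there is $\sigma_0(r,k)$ such that the following holds when $\sigma\ge\sigma_0(r,k)$. Every $r$-coloring of $[1,n]$ has at least $Vn^k/Z^{k-1}-\cO(n^{k-1})$ monochromatic solutions of \eqref{eq}. If $a_2\ge2$ or $r\le3$, the minimum number of monochromatic solutions is
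\[
\frac{Vn^k}{Z^{k-1}}+\cO(n^{k-1}).
\]
\end{theorem}

From now on $\sigma$ is large, and $n$ is large in terms of the equation. Put
\[
A=\sigma-1,\qquad g=\gcd(a_2,\dots,a_k),\qquad T(y)=kVy^m .
\]
Up to a change of $\cO(1)$ in $y$, there are $T(y)$ positive tuples $(y_2,\dots,y_k)$ with $\sum_{l\ge2}a_ly_l\le y$, and $Vy^k$ positive tuples $(y_1,\dots,y_k)$ with $\sum_{l\ge1}a_ly_l\le y$. By a \emph{representation} of $s$ we mean a positive tuple with $\sum_{l\ge2}a_ly_l=s$. A multiple $s$ of $g$ has $gT'(s)+\cO(s^{m-2})$ representations; this is Schur's classical estimate (see \cite[Section~3.15]{wilf}). We omit such rounding errors. They change each length below by $\cO(1)$ and the final count by $\cO(n^{k-1})$.

The relevant scales and weights are
\[
U_j=\frac n{\sigma^{r+1-j}},\qquad U=U_2,\qquad v_j=\frac{n\,\omega_j^{1/m}}Z,\qquad w_j=\kappa^{-1/m}v_j,
\]
\[
d_j=v_j+(2^{j-1}-1)w_j,\qquad \lambda=T(n/Z),\qquad\lambda_j=\omega_j\lambda=T(v_j)=\kappa T(w_j).
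\]
Gauges now refer to this unit $U$. By the definition of $Z$ we have $\sum_j\omega_jd_j=n$. Also $(1-o(1))U\le v_1\le U$, while $v_j,w_j=o(U)$ for $j\ge2$. Finally, $c\sigma^{-m}\le V\le1/\sigma$.

\begin{lemma}\label{lem:rec}
Let $e_1=0$ and $e_{j+1}=\sigma e_j+A\sum_{i<j}2^{j-1-i}e_i+f_j$, where the $f_j$ are real numbers. Then $e_{r+1}=\sum_{j=1}^r\omega_jf_j$.
\end{lemma}

\begin{proof}
Put $s_j=A\sum_{i\le j}2^{j-i}e_i=2s_{j-1}+Ae_j$. Then $e_{j+1}-s_j=e_j-s_{j-1}+f_j$, and so
\[
e_{j+1}=(\sigma+1)e_j+f_j-(f_1+\dots+f_{j-1}).
\]
The coefficients of $f_i$ in $e_{i+1},e_{i+2},\dots$ are therefore $\rho_0,\rho_1,\dots$.
\end{proof}

Our coloring uses the same order of colors as Zn\'am's; for Schur triples, see also \cite{aek,dvww}. Let $W_0$ be the empty word and let $W_i=W_{i-1}\,i\,W_{i-1}$. Define $e_j$ by Lemma~\ref{lem:rec} with $f_j=d_j$, so that $e_{r+1}=n$. The interval $(e_j,e_{j+1}]$ begins with a \emph{main block} of color $j$ and length $Ae_j+v_j$. It ends with a \emph{tail} of blocks colored according to $W_{j-1}$, in which each block of color $i$ has length $Ae_i+w_j$. For $r=3$ the blocks are as follows.
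\begin{center}
\begin{tabular}{|l||c||c|c||c|c|c|c|}
\hline
Color&1&2&1&3&1&2&1\\\hline
Length&$v_1$&$Ae_2+v_2$&$w_2$&$Ae_3+v_3$&$w_3$&$Ae_2+w_3$&$w_3$\\\hline
\end{tabular}
\end{center}

\begin{proposition}\label{prop:upper}
If $\kappa=1$ or $r\le3$, this coloring has at most $Vn^k/Z^m+\cO(n^m)$ monochromatic solutions.
\end{proposition}

\begin{proof}
Note that $e_{j+1}=(1+o(1))\sigma e_j$ for $j\ge2$. In a solution of color $i$, all summands exceed $e_i$. So at most $Vv_i^k$ such solutions have $z$ in the main block of color $i$.

Suppose that $z$ is in the tail of $(e_j,e_{j+1}]$. Since $z>\sigma e_j$, some summand exceeds $e_j$ and hence lies in the same tail. Its coefficient is $1$, because $z<2\sigma e_j$. At the cost of a factor $\kappa$, assume that it is $x_1$.

Suppose that $x_1$ and $z$ lie in different blocks, and let $h>i$ be the largest color between them. They lie in one copy of $W_h$, so
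\[
Ae_h<z-x_1\le(1+o(1))\sigma e_h .
\]
By the first inequality, some $x_l$ with $l\ge2$ exceeds $e_h$. Its color is not $h$, so $x_l>\sigma e_h$. If $\kappa=1$, this contradicts the second inequality. If $r\le3$, then $h=2$ and $z-x_1\le Ae_2+3w_3<\sigma e_2$, again a contradiction.

Thus $x_1$ and $z$ lie in one block, of length $Ae_i+w_j$. Such a block contributes at most $\kappa Vw_j^k$ solutions. The total is at most
\[
V\sum_j\left(v_j^k+(2^{j-1}-1)\kappa w_j^k\right)=V(n/Z)^kZ.\qedhere
\]
\end{proof}

\noindent\textit{Remark.} For any $\kappa$ and $r$, we can give $[1,U_2]$ color 1 and $(U_j,U_{j+1}]$ color $j$ for $j\ge2$. This produces $VU^k=(1+o(1))Vn^k/Z^m$ solutions. So the lower bound in Theorem~\ref{thm:main} is always sharp up to a factor $1+o(1)$.

\section{The Rough Shape of an Optimal Coloring}

For the lower bound, fix a coloring with $M$ monochromatic solutions. We may assume that
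\begin{equation}\label{budget}
M\le\frac{Vn^k}{Z^m}=\frac{\lambda n}k\le VU^k .
\end{equation}
The next proposition plays the role of Lemma~\ref{lem:order}. Call an integer \emph{stray} if it has some color $j\ge2$ and is at most $0.9U_j$. Let $\beta$ be the number of strays.

\begin{proposition}\label{prop:rough}
The colors can be numbered so that the following hold.
\begin{enumerate}
\item[(a)] Let $2\le j\le r$. Then $|C_j\cap[1,U_j]|=o(U_j)$. For $U_j\le t\le U_{j+1}$, all but $o(t)$ elements of $(U_j,t]$ have color $j$.
\item[(b)] At least $c\sigma^kVU^m\beta$ monochromatic solutions contain a stray. In particular, $\beta=O(U/\sigma^k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Below, $\eta>0$ is an arbitrary small fixed number.

\medskip\noindent\textbf{Step 1.} Let $\tau=\sigma^{1-1/k}$. Apply Lemma~\ref{lem:sparse} with $N=\tau U_j$ for $j=1,\dots,r-1$ in turn. Its second alternative would give $M\ge\sigma(\tau U_1)^k/\log\sigma=U^k/\log\sigma$, contrary to \eqref{budget}. So we can number the colors so that color $j<r$ has $o(t)$ elements in $[1,t]$ whenever $t\ge\tau U_{j+1}$.

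\medskip\noindent\textbf{Step 2.} We show by downward induction that all but $o(U_{j+1})$ elements of $[1,U_{j+1}]$ have color $j$. For $j=r$ this follows from Step 1. If it holds for some $j\ge2$, then
\begin{equation}\label{pairs}
\text{each $s\le(1-\eta)U_{j+1}$ is the difference of at least $\eta U_{j+1}/2$ pairs in $C_j$.}
\end{equation}
If $C_j$ has $B$ elements up to $(1-\eta)U_j$, it follows that $M\ge B^m\eta U_{j+1}/2$. Hence $B=O_\eta(U\sigma^{-2/m})$. So the colors $j,\dots,r$ have $o(U_j)$ elements in $[1,U_j]$. By Step 1, the same is true of the colors below $j-1$. This completes the induction and proves the first part of (a). It also shows that $\beta=O(U\sigma^{-2/m})$.

\medskip\noindent\textbf{Step 3.} Put $\Theta=1+\beta\log\sigma/U_1=o(\sigma)$. Let $b_1=0$, and $b_j=U_j$ for $j\ge2$. We prove by induction on $j$ that
\begin{equation}\label{dense}
|(b_j,t]\setminus C_j|=o(t)\qquad(\Theta U_j\le t\le U_{j+1}).
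\end{equation}
In this range, the colors above $j$ have $o(t)$ elements in $[1,t]$. For $t\le0.9U_{j+1}$ these elements are strays, and for larger $t$ we use Step 2. This settles $j=1$. It remains to show that \eqref{dense} for a color $j<r$ implies
\[
|C_j\cap(U_{j+1},t]|=o(t)\qquad(\Theta U_{j+1}\le t\le n).
\]

By Step 1, we may assume that $t\le\tau U_{j+1}$. For $1\le l\le k$, choose $x_l$ independently and uniformly from $(b_j,t_l]$, where $t_l=\min(2t/a_l,U_{j+1})\ge2\Theta U_j$. Note that $t_k=2t/a_k$, since $a_k\ge\sigma/k$. By \eqref{dense}, all the $x_l$ have color $j$ with probability $1-o(1)$.

Each $z\in(U_{j+1}+\eta t,t]$ equals $\sum a_lx_l$ with probability at least $c_\eta/t$. Indeed, we may take any $x_1,\dots,x_{k-1}$ with $a_l(x_l-b_j)\le\eta t/k$, subject to one congruence modulo $a_k$ on $x_1$, and solve for $x_k$. Suppose that $\eta t$ such $z$ have color $j$. Then there are at least $c_\eta\prod t_l\ge c_\eta VU_{j+1}^mt$ monochromatic solutions with $z>U$.

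This contradicts \eqref{budget} unless $j=1$ and $t=O_\eta(U)$. In that case $\Theta=O_\eta(1)$, so $\beta=o(U_1)$, and color 1 has density $1-o(1)$ in each $[1,U/a_l]$. There are then a further $(1-o(1))VU^k$ solutions of color 1 with $z\le U$. Again \eqref{budget} is contradicted.

\medskip\noindent\textbf{Step 4.} Suppose that $\beta\ge\sigma^{-1/k}U_1$, and take a color $j$ with at least $\beta/r$ strays. Choose $x_2,\dots,x_k\in C_j$ as follows. If $a_l\le\sigma/(40k\Theta)$, take $x_l\le U_{j+1}/(20ka_l)$; by \eqref{dense} there are at least $cU_{j+1}/a_l$ choices. Otherwise take a stray; the number of choices is at least
\[
\frac\beta r\ge\frac{c\beta}{\Theta U_1}\cdot\frac U{a_l}\ge c'\sigma^{-1/k}\frac U{a_l}.
\]
Since $\sum_{l\ge2}a_lx_l\le0.95U_{j+1}$, statement \eqref{pairs} gives $M\ge c\sigma^{1/k}VU^k$, a contradiction. Hence $\Theta=1+o(1)$, and (a) follows from \eqref{dense}.

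For (b), let $x_k$ be a stray of color $j$. For $2\le l<k$, choose $x_l\in C_j$ with $0<x_l-U_j\le U_{j+1}/(20k^2a_l)$. By (a), almost all integers in this range are available. We have $\sum_{l\ge2}a_lx_l\le(1-\frac1{20k})U_{j+1}$. So \eqref{pairs} gives at least $ca_kVU_{j+1}^m\ge c'\sigma^kVU^m$ solutions with this value of $x_k$.
\end{proof}

\section{The Lower Bound}

We now give every stray the color $\infty$ and ignore all solutions containing one. Thus $C_j$ no longer contains strays, and we put $C_{r+1}=\emptyset$. Since $x_1\equiv z\pmod g$ in every solution, we work in one residue class $Q$ modulo $g$ at a time.

\begin{definition}
For a set $S$, put $\mu(S)=g|S\cap Q|$. For an interval $I\subseteq[1,n]$, let $q_i(I)$ be the $\mu$-measure of its elements of color greater than $i$. Let $M_i(I)$ be $g$ times the number of monochromatic solutions of color at most $i$ with $z\in I\cap Q$.

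The class $Q$ is \emph{good} if $M_r([1,n])\le V(DU)^k$, where $D=D(r,k)\ge2$ is a constant chosen in Lemma~\ref{lem:total}. Let $\pi$ be the proportion of classes that are not good; by \eqref{budget}, $\pi\le D^{-k}$. A bar denotes an average over the good classes.

The \emph{zones} are $S_1=[1,\sqrt\sigma\,U]$ and $S_j=(\sqrt\sigma\,U_j,\sqrt\sigma\,U_{j+1}]\cap[1,n]$ for $2\le j\le r$.
\end{definition}

In what follows, $Q$ is always good. Put $b=2^k\beta/V$. Then $b=O(\sigma^m\beta)=o(U)$. We begin with color 1.

\begin{lemma}\label{lem:one}
There is a constant $K_0\ge D$ such that $\mu(C_1\cap I)\le K_0U$ whenever $|I|\le\sqrt\sigma\,U$. Moreover, for such $I$,
\begin{align*}
\mu(C_1\cap I)&\le b+\tfrac mkv_1+M_1(I)/\lambda_1&&\text{if }I=[1,t],\\
\mu(C_1\cap I)&\le b+\tfrac mkw_j+M_1(I)/\lambda_j&&\text{if }I\subseteq S_j,\ j\ge2.
\end{align*}
\end{lemma}

\begin{proof}
Let $u=1.05U$ if $\kappa=1$, and $u=0.8U$ otherwise. Take $z\in C_1\cap I\cap Q$, and let $y$ be the smaller of $u$ and $\mu(C_1\cap I\cap[1,z))$. We claim that
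\begin{equation}\label{degree}
\text{$z$ is the right-hand side of at least $T((y-b)_+)$ solutions of color 1.}
\end{equation}

Take a positive tuple $(y_2,\dots,y_k)$ with $\xi=\sum a_ly_l\le y$. Let $x_1$ be the element of $C_1\cap I\cap Q$ that comes $\xi/g$ places before $z$. Then $z-x_1-\xi$ is a nonnegative multiple of $g$. Write it as $\sum_{l\ge2}a_lp_l$, with integers $p_l=(z-x_1-\xi)/A+\cO(1)$ that depend only on $z$ and $\xi$, and put $x_l=y_l+p_l$.

This gives $T(y)$ distinct solutions. As $p_l=o(U)$, each $x_l$ with $l\ge2$ is at most $0.9U$, so it has color 1 unless it is stray. A given value of $x_l$ occurs in at most $y^{m-1}$ of these solutions. So at least $T(y)-k\beta y^{m-1}\ge T(y)(1-b/y)$ of them have color 1, which proves \eqref{degree}.

Summing \eqref{degree} over $z$, we obtain, for every $w\le u-b$,
\begin{equation}\label{tangent}
M_1(I)\ge\int_0^{\mu(C_1\cap I)}T\big((\min(y,u)-b)_+\big)\,dy\ge T(w)\left(\mu(C_1\cap I)-b-\tfrac mkw\right).
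\end{equation}
Taking $w=U/2$ gives the first assertion. If $I\subseteq S_j$ with $j\ge2$, then $x_1$ is larger than the other summands. Moving it to any of the $\kappa$ places with coefficient 1 multiplies our count by $\kappa$, and $w=w_j$ gives the last assertion. If $\kappa=1$, then $w=v_1$ gives the remaining one.

Finally, let $\kappa\ge2$ and $I=[1,t]$. Then $g=1$ and $2\le\kappa\le m$. It suffices to prove \eqref{degree} with $u=1.05U$.

Suppose that $z\le1.1U$, and that $h$ elements of $(0.9U,z]$ do not have color 1. Of the $T(z)$ solutions with right-hand side $z$, at most $\kappa hT'(0.2U)\le hT'(0.9U)$ contain one of these elements. This leaves at least $T(z-h)$ solutions, and $z-h\ge y$.

Suppose instead that $z>1.1U$. Write $z=z'+\sigma p$ with $z'=1.1U+\cO(1)$ and $0\le p=o(U)$. Take the solutions for $z'$ with all summands at most $0.89U$, and add $p$ to every summand. This gives at least $T(1.1U)-\kappa T(0.21U)\ge T(1.05U)$ solutions.

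In both cases strays occur in at most $k\beta\min(z,1.1U)^{m-1}$ of these solutions. The choice of $b$ now gives \eqref{degree}.
\end{proof}

The next lemma corresponds to Case 1 of Proposition~\ref{prop:prog}.

\begin{lemma}\label{lem:long}
If $2\le i\le r$ and $|I|\ge U_{i+1}$, then $q_i(I)\ge|I|-U_{i+1}-o(|I|)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:one} gives $\mu(C_1\cap I)=o(|I|)$. It is enough to show that $\mu(C_h\cap I)\le U_{h+1}+o(|I|)$ for $2\le h\le i$. This is trivial for $h=r$. For $h<r$, cutting $I$ into pieces reduces it to the following statement: for fixed small $\eta$, an interval $J$ with $|J|\le U_{h+1}/\eta$ has $\mu(C_h\cap J)\le(1+3\eta)U_{h+1}$.

Consider the box of tuples $(x_2,\dots,x_k)$ with $U_h<x_l\le\min(U_{h+1}/\eta a_l,U_{h+1})$. By Proposition~\ref{prop:rough}(a), all but $o(T(U_{h+1}))$ of its points have every coordinate in $C_h$. Each multiple $s$ of $g$ in $[(1+\eta)U_{h+1},U_{h+1}/\eta]$ has at least $c_\eta gT'(U_{h+1})$ representations in the box. To see this, write $s=Ap+s_0$ with $s_0=\eta U_{h+1}+\cO(1)$, and add $p$ to every coordinate of a representation of $s_0$. Hence, for all but $o(U_{h+1}/g)$ such $s$, at least half that many representations lie in $C_h$.

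If the statement fails, pair the first $\eta U_{h+1}/g$ elements of $C_h\cap J\cap Q$ with the last $\eta U_{h+1}/g$ in all possible ways. Their differences lie in the range just considered. This gives $M_h(J)\ge c_\eta VU_{h+1}^k$, which is impossible in a good class.
\end{proof}

We now define numbers $E_j$ that will play the role of the points $e_j$. They satisfy nearly the same recursion, with $d_j$ replaced by an allowance for the solutions in zone $j$.

\begin{definition}
Put $\delta_1=b/A$, and $\delta_j=6D\pi U_j+2\beta$ for $2\le j\le r+1$. Let
\[
X_j(Q)=\min\left\{2^{j-1}K_0U,\ \tfrac mkd_j+M_r(S_j)/\lambda_j\right\}.
\]
Starting from $G_1(Q)=0$ and $L_0=0$, define
\[
E_j=\overline{G_j}+\delta_j,\qquad L_j=2L_{j-1}+AE_j,\qquad G_{j+1}(Q)=G_j(Q)+AE_j+L_{j-1}+X_j(Q).
\]
\end{definition}

\begin{lemma}\label{lem:total}
If $D$ is large enough, then $E_{r+1}\le\frac mkn+M/\lambda$. Consequently, $E_j\le(1+o(1))U_j$ for all $j$.
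\end{lemma}

\begin{proof}
Let $\overline M$ be the average of $M_r([1,n])$ over the good classes. The numbers $\overline{G_j}$ satisfy the recursion of Lemma~\ref{lem:rec} with $f_j=\overline{X_j}+A(\delta_j+\sum_{i<j}2^{j-1-i}\delta_i)$. Since $\sum\omega_jd_j=n$ and $\lambda_j=\omega_j\lambda$, we get
\[
E_{r+1}\le\tfrac mkn+\overline M/\lambda+K_1\left(D\pi n+\sigma^{r+k-2}\beta\right),
\]
where $K_1$ does not depend on $D$. On the other hand, Proposition~\ref{prop:rough}(b) gives
\[
M\ge(1-\pi)\overline M+\pi V(DU)^k+c\sigma^kVU^m\beta .
\]
Here $\overline M\le M\le VU^k$ and $\lambda\le kVU^k/n$. Therefore
\[
M/\lambda\ge\overline M/\lambda+\frac{D^k-1}k\,\pi n+c'\sigma^{r+k-1}\beta .
\]
The first assertion follows once $D^k-1\ge kK_1D$. By \eqref{budget} we then have $E_{r+1}\le n$, and the second assertion follows from $E_{j+1}\ge AE_j$.
\end{proof}

It remains to show that $E_{r+1}\ge n$. This will be the last case of the statement
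\begin{equation}\label{start}
|C_i\cap[1,t]|\succeq t-E_i\qquad\text{for }t\le\min(3DU_i,n).
\end{equation}
We first see what \eqref{start} says about the distances forbidden to color $i$.

\begin{lemma}\label{lem:dist}
Let $2\le i\le r$ and assume \eqref{start}. Then $E_i=(1+o(1))U_i$. Moreover, there are $p,\gamma\ge0$, with $p=o(U_i)$ and $\sigma p=O(\gamma+U)$, such that the following hold.
\begin{enumerate}
\item[(a)] Let $8\sigma p+U\le Y\le U_{i+1}/4$. All but $Y/(10g)$ of the multiples $s$ of $g$ with $Y/4\le s-AE_i\le3Y$ have at least $cgT(Y)/Y$ representations by elements of $C_i\cap[1,U_{i+1}]$.
\item[(b)] Let $y_2,\dots,y_k$ be positive, with $\xi=\sum a_ly_l\le2DU$, and let $x_l$ be the $y_l$-th smallest element of $C_i$. Then $x_l\le U_{i+1}$ and
\[
0.9AU_i\le\sum_{l\ge2}a_lx_l\le AE_i+\xi-\gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The estimate for $E_i$ follows from Lemma~\ref{lem:total}, from \eqref{start} at $t=U_i$, and from Proposition~\ref{prop:rough}(a).

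Let $\eta=\eta(r,k)$ be small. Choose $e=E_i+p$ in $[E_i,U_{i+1}]$ to maximize $(1-\eta)e-|C_i\cap[1,e]|$. Then
\begin{equation}\label{max}
|C_i\cap(E_i,e]|\le(1-\eta)p,\qquad |(e,e+L]\setminus C_i|\le\eta L\quad(0\le L\le U_{i+1}-e).
\end{equation}
The first inequality and Proposition~\ref{prop:rough}(a) give $p=o(e)$, so $p=o(U_i)$.

For (a), we have $Y/8\le s-Ae\le3Y$. So each $s$ has at least $2cgT(Y)/Y$ representations with $e<x_l\le e+3Y/a_l$, where $c$ does not depend on $\eta$. By \eqref{max}, only $O(\eta T(Y))$ tuples in this box have a coordinate outside $C_i$. Thus only $O(\eta Y/g)$ values of $s$ lose more than $cgT(Y)/Y$ representations. This proves (a) if $\eta$ is small enough.

For (b), the lower bound holds because $C_i$ has no strays. By \eqref{start}, $x_l\le E_i+y_l$. If $a_k\eta p/4<2DU$, we can therefore take $\gamma=0$. Otherwise, \eqref{start} and \eqref{max} give
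\[
|C_i\cap[1,E_i]|\ge(1-o(1))p-(1-\eta)p\ge\eta p/2 .
\]
Since $y_k\le\eta p/4$, it follows that $x_k\le E_i-\eta p/4$, and we take $\gamma=a_k\eta p/4$. In both cases $\sigma p=O(\gamma+U)$, because $a_k\ge\sigma/k$.
\end{proof}

The main step is a counting version of Case 2 of Proposition~\ref{prop:prog}.

\begin{lemma}\label{lem:bridge}
Let $2\le i\le r$ and assume \eqref{start}. Let $I$ be an interval with left half $I'$ and right half $I''$, and let $\ell',\ell''\ge0$. Suppose that $q_{i-1}(J)\succeq|J|-\ell'$ for the initial segments $J$ of $I'$, and $q_{i-1}(J)\succeq|J|-\ell''$ for the final segments $J$ of $I''$. Let $N$ be $g$ times the number of solutions of color $i$ with $x_1\in I'$, $z\in I''\cap Q$ and $x_2,\dots,x_k\le U_{i+1}$. Then
\[
q_i(I)\succeq|I|-\ell'-\ell''-AE_i-(N/V)^{1/k}.
\]
\end{lemma}

\begin{proof}
Let $\Psi(y)=y-\eps(y-H)_+$ be a gauge for both hypotheses. Put $q=q_i(I)$ and $y=|I|-\ell'-\ell''-AE_i$. We may assume that $q<y$. Take $p,\gamma$ from Lemma~\ref{lem:dist}, and put
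\[
h=K_2(y+\sigma p+DU),
\]
where $K_2$ is a large constant. Let $\delta>0$ be a constant that is small in terms of $K_2$.

If $|I|\ge(1+\delta)U_{i+1}$, then Lemma~\ref{lem:long} gives $q\ge(1-o(1))(|I|-AE_i)$, and we are done. Otherwise $\ell'+\ell''+y\le2\delta U_{i+1}$, so we may assume that $\ell',\ell'',y,h\le U_{i+1}/100$. Write $I=(\alpha-\ell',\alpha'+\ell'']$, so that $\alpha'-\alpha=AE_i+y$.

\medskip\noindent\textbf{The outlying elements.} Let $P=C_i\cap I\cap Q$. Call an element of $P$ \emph{expensive} if it occurs as $x_1$ or $z$ in at least $2T(2DU)$ of the solutions counted by $N$. Since $N\le V(DU)^k$, the expensive elements have measure at most $DU$. We claim that every element of $P$ outside $(\alpha-h,\alpha'+h]$ is expensive.

We prove this with $h$ replaced by $Y=2^th$, by downward induction on $t$. It is trivial for the least $t\ge0$ with $Y\ge\max(\ell',\ell'')$. Suppose that it holds for some $Y\ge2h$. By symmetry, it is enough to consider $x\in P\cap(\alpha-Y,\alpha-Y/2]$. The hypothesis on final segments gives
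\[
\mu\big(P\cap(\alpha'-Y/4,\alpha'+Y]\big)\ge(1-\eps)Y/4-q-DU\ge Y/5 .
\]
Every $z$ in this set has $Y/4\le z-x-AE_i\le3Y$. By Lemma~\ref{lem:dist}(a), $x$ lies in at least $cT(Y)/10$ solutions. So $x$ is expensive if $K_2$ is large enough, and the claim follows.

Let $f=\mu(P\setminus(\alpha-h,\alpha'+h])$. By the claim, the solutions with $x_1$ or $z$ outside $(\alpha-h,\alpha'+h]$ contribute at least $T(2DU)f$ to $N$.

\medskip\noindent\textbf{Matching the two ends.} Take $y_l,\xi,x_l$ as in Lemma~\ref{lem:dist}(b). Put $s=\sum_{l\ge2}a_lx_l$ and $\Delta=\alpha'-\alpha-s$. Then $y-\xi+\gamma\le\Delta\le U_{i+1}/8$. The windows
\[
(\alpha-h,\ \alpha+\Delta+h]\qquad\text{and}\qquad(\alpha'-\Delta-h,\ \alpha'+h]
\]
have length $\Delta+2h$ and differ by the translation $s$, which preserves $Q$. They meet $I$ only in $I'$ and in $I''$, respectively. By our hypotheses, their union meets $P$ in measure at least $2\Psi(\Delta+h)-q-f$. Hence the set of $x$ in the first window with $x,x+s\in P$ has measure at least
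\[
\Delta-2\eps(\Delta+h-H)_+-q-f .
\]

This expression increases with $\Delta$, so we may replace $\Delta$ by $y-\xi+\gamma$. We have $y+\gamma+h\le K(y+\gamma+U)$ for a constant $K$, and $2\eps K\gamma\le\gamma$. The measure is therefore at least $\Psi'(y)-q-f-\xi$, where
\[
\Psi'(y)=y-2\eps\big(K(y+U)-H\big)_+
\]
is again a gauge.

Put $X=\min(\Psi'(y)-q,\,2DU)$. Summing over $(y_2,\dots,y_k)$ and adding the contribution of the outlying elements, we obtain
\[
N\ge V(X-f)_+^k+T(2DU)f\ge VX_+^k .
\]
Thus $X\le(N/V)^{1/k}\le DU$, and so $q\ge\Psi'(y)-(N/V)^{1/k}$. Lowering the threshold of the gauge $\Psi'$ by $DU$ gives the stated form.
\end{proof}

For $i<j$ and $I\subseteq S_j$, put
\[
X_{i,j}(I)=\min\left\{(2^i-1)K_0U,\ (2^i-1)\tfrac mkw_j+M_i(I)/\lambda_j\right\}.
\]

\begin{proposition}\label{prop:ind}
The following hold for $1\le i\le r$.
\begin{enumerate}
\item[(a)] $q_i(I)\succeq|I|-L_i-X_{i,j}(I)$ for all $j>i$ and all intervals $I\subseteq S_j$.
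\item[(b)] $q_i([1,t])\succeq t-G_{i+1}(Q)$ for all $t\le n$.
\item[(c)] Statement \eqref{start} holds with $i+1$ in place of $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that (b) implies (c). Since $0\le X_j(Q)=O(U)$, we have $G_{i+1}(Q)=\overline{G_{i+1}}+O(U)$. Averaging (b) therefore gives $\overline{q_i([1,t])}\ge\Psi(t-\overline{G_{i+1}})$ for some gauge $\Psi$. For $t\le3DU_{i+1}$, every element of $[1,t]$ with color greater than $i+1$ is stray. Hence
\begin{align*}
|C_{i+1}\cap[1,t]|&\ge(1-\pi)\,\overline{q_i([1,t])}-\beta\\
&\ge\Psi(t-\overline{G_{i+1}})-\delta_{i+1}/2\ \ge\ \Psi(t-E_{i+1}),
\end{align*}
because $\Psi$ has slope at least $1/2$.

For $i=1$, statements (a) and (b) follow from Lemma~\ref{lem:one}, since $AE_1=b$. That lemma gives the exact inequalities for lengths up to $\sqrt\sigma\,U$, and it shows that color 1 has relative measure $o(1)$ in longer intervals.

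Let $i\ge2$, and assume all three statements for $i-1$. Then Lemma~\ref{lem:bridge} is available for color $i$. By convexity and the goodness of $Q$, its last term satisfies
\begin{equation}\label{young}
(N/V)^{1/k}\le\min\left\{K_0U,\ \tfrac mkw+N/T(w)\right\}\qquad\text{for every }w>0 .
\end{equation}

For (a), apply the lemma with $\ell'=L_{i-1}+X_{i-1,j}(I')$ and $\ell''=L_{i-1}+X_{i-1,j}(I'')$. In the solutions counted by $N$, the summand $x_1$ is larger than all the others. It can be moved to any place with coefficient 1, so
\[
M_i(I)\ge M_{i-1}(I')+M_{i-1}(I'')+\kappa N .
\]
Now \eqref{young} with $w=w_j$ gives $X_{i-1,j}(I')+X_{i-1,j}(I'')+(N/V)^{1/k}\le X_{i,j}(I)$. This proves (a).

Statement (b) is trivial for $t\le AE_i$, and it follows from Lemma~\ref{lem:long} for $t\ge2U_{i+1}$. Otherwise the right half $I''$ of $I=[1,t]$ lies in $S_i$. Apply Lemma~\ref{lem:bridge} with $\ell'=G_i(Q)$ and $\ell''=L_{i-1}+X_{i-1,i}(I'')$. Here $M_{i-1}(I'')+N\le M_r(S_i)$. So \eqref{young} with $w=v_i$ gives $X_{i-1,i}(I'')+(N/V)^{1/k}\le X_i(Q)$, and (b) follows.
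\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} supplies the upper bound. For the lower bound, apply Proposition~\ref{prop:ind}(c) with $i=r$ and $t=n$. Since $C_{r+1}$ is empty, we get $E_{r+1}\ge n$. Restoring the rounding errors and using Lemma~\ref{lem:total}, we have
\[
n-\cO(1)\le\frac{k-1}k\,n+\frac M\lambda .
\]
Therefore
\[
M\ge\frac{\lambda n}k-\cO(n^{k-1})=\frac{Vn^k}{Z^{k-1}}-\cO(n^{k-1}).\qedhere
\]
\end{proof}

\section{Conjectures}

We close with three conjectures about cases that our proofs do not reach.

\begin{enumerate}
\item \textbf{Two colors.} For $r=2$, the formula of Theorem~\ref{thm:main} holds for every equation \eqref{eq}. It does so for $k=2$, by \cite{rz,schoen,tw}. For $x+y+w=z$ it predicts $n^3/(2(10+\sqrt3)^2)$ ordered solutions, which after division by $3!$ is the value conjectured in \cite{tw}.

\item \textbf{Three colors.} For $r=3$, the formula holds for $x+ay=z$ with every $a\ge1$. For $a=1$ it predicts $n^2/67$ ordered Schur triples; compare \cite{dvww}.

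\item \textbf{Several coefficients equal to 1.} Let $r\ge4$ and $\kappa\ge2$, and let $\sigma$ be large in terms of $r$ and $k$. Then the leading constant of the minimum is strictly larger than $V/Z^{k-1}$. In this case the coloring of Section~3 has further solutions, with two summands in different tails.
\end{enumerate}

\end{document}
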